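\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\br}{{\bf r}}
\newcommand{\bR}{{\bf R}}
\newcommand{\dd}{{\rm d}}
\begin{document}

\title{Removal of the inverse-volume finite size error from quantum
many-body simulations of insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Model Periodic Coulomb interaction [P.~R.~C.~Kent {\it et al.},
Phys.\ Rev.\ B {\bf 59}, 1917 (1999)] reduces the finite size errors of
periodic many-body simulations, but leaves an error of order $1/N$ in the
total energy per electron of an $N$-electron cell. We show that this error
disappears when one component of the boundary twist is made a quantum
variable. The added degree of freedom needs no information about the material.
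Our results are proved for band insulators on a lattice, at every order of
perturbation theory in the Coulomb interaction. For a cubic crystal the error
of a single calculation is $O(N^{-5/3})$ for any cell shape, and $O(N^{-2})$
for a particular orientation of the cell. For crystals of arbitrary symmetry
the rate $O(N^{-2})$ is reached by averaging over cells with positive weights.
No reweighting of finitely many Fourier components of the Ewald interaction can
remove even the $1/N$ term.
\end{abstract}
\maketitle

\section{Introduction}

Many-body calculations for solids are carried out in a periodically repeated
cell of $N$ electrons, and their cost rises steeply with $N$. With the Ewald
interaction the error in the energy per electron falls only as $1/N$.
Extrapolation requires several expensive calculations, so it is natural to look
for a periodic Hamiltonian whose energy converges faster.

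The Model Periodic Coulomb (MPC) interaction~\cite{fraser,kent} was designed
for this purpose. It keeps the Ewald form for the Hartree energy and uses $1/r$
for the exchange--correlation hole. Chiesa {\it et al.}~\cite{chiesa} later
found that the kinetic energy has a $1/N$ error as well. They estimated both
errors after the simulation, using the structure factor and the random phase
approximation (RPA) for the long-ranged part of the wave function. Holzmann
{\it et al.}~\cite{holzmann} developed this approach further. Drummond {\it et
al.}~\cite{drummond} showed that in cubic systems the MPC interaction is
essentially equivalent to the potential energy part of the correction, and that
the correction is incomplete at low symmetry. They also estimated a residual
$O(N^{-2})$ error in the exchange--correlation energy of the electron gas,
assuming a converged structure factor.

Rigorous rates are known for particular approximations. For insulators the
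error is $O(1/N)$ in second-order perturbation theory (MP2)~\cite{xll} and in
coupled cluster doubles theory~\cite{xl}. Truncated interactions give
exponential convergence of the exchange energy~\cite{sundar}. Staggered meshes
accelerate MP2 and RPA calculations for sufficiently symmetric
crystals~\cite{stagger}, and singularity subtraction lowers the prefactor of
the MP2 error~\cite{quiton}. We know of no earlier scheme with a proven rate
better than $1/N$ for the total energy when all diagrams are kept.

Here we obtain the rate $N^{-2}$. The Ewald Hamiltonian contains one
longitudinal electric field mode for each nonzero wave vector of the cell, and
none at $\bk=0$. We supply that mode as a dynamical variable. The ingredient is
familiar in other settings. A dynamical uniform vector potential is used in
time-dependent density functional theory~\cite{bertsch} and in molecular
dynamics~\cite{sprik}, and it is equivalent to the dipole term of slab or
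fixed-displacement electrostatics~\cite{slab}. The reading of the $1/N$ error
as a missing plasmon comes from Refs.~\cite{chiesa,holzmann}, and within the
RPA one routinely restores the $\bk=0$ term from the dielectric
tensor~\cite{harl}. Our contribution is to show that a single quantized mode
cancels the error with all vertex corrections included, to bound what remains,
and to remove the next term through the choice of cell.

Section~\ref{sec:ham} defines the Hamiltonian and section~\ref{sec:formula}
states the results. The finite size formula on which they rest is derived in
two parts, the independent particle effects in section~\ref{sec:ip} and the
Coulomb effects in section~\ref{sec:coul}. In section~\ref{sec:app} we apply
the formula to cubic and non-cubic crystals, compare it with the MPC
interaction, and test the construction on the electron gas.
Section~\ref{sec:conc} contains our conclusions.

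\section{The periodic Hamiltonian with a dynamical twist}
\label{sec:ham}

We use Hartree atomic units. The electrons occupy a three-dimensional periodic
set of sites, with finitely many in each primitive cell. A label $x$ specifies
the position $\bx$ and any spin or orbital index. This covers tight-binding
models and finite-difference discretizations of the continuum problem. The
one-body Hamiltonian is
\begin{equation}
H_0=\sum_{x,y}t_{xy}\,c^\dagger_xc_y ,
\end{equation}
where $t_{xy}$ is real, symmetric, periodic and of finite range. We assume that
zero energy lies in a band gap and that the bands below it are filled. The site
charges are $\rho_x=c_x^\dagger c_x-z_x$, with periodic ionic charges $z_x$
which make the crystal neutral. They interact through
$v(x,y)=1/|\bx-\by|+v_0(x,y)$. The first term is dropped when the positions
coincide, and $v_0$ is any real, symmetric, periodic interaction of finite
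range.

The simulation cell is spanned by three crystal lattice vectors, which form the
columns of a matrix $A$. They generate a lattice $\Lambda$ with reciprocal
lattice $\Lambda^*$. The cell has volume $\Omega$ and contains $M$ primitive
cells and $N$ electrons. We let its linear size $L$ grow while $A/L$ stays in a
fixed compact set of invertible matrices, so that $\Omega$, $M$ and $N$ are all
of order $L^3$.

Let $b(\bk)$ be a smooth, radial, non-increasing function, equal to 1 for
$k\le k_0$ and to 0 for $k\ge2k_0$, where the ball of radius $2k_0$ lies inside
the Brillouin zone. Write $v=v_s+v_l$, where $v_l$ has Fourier transform
$4\pi b(2\bk)/k^2$. Then $v_s$ decays faster than any power of the distance,
and the Ewald energy of the neutral cell is
\begin{equation}
V_{\rm E}=\frac12\sum_{x,y}\rho_x\rho_y\Big[\sum_{\bR\in\Lambda}v_s(x,y+\bR)
+\frac1\Omega\sum_{\bk\in\Lambda^*\setminus0}
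\frac{4\pi b(2\bk)}{k^2}\,e^{i\bk\cdot(\bx-\by)}\Big].
\label{ewald}
\end{equation}
The Ewald Hamiltonian is $H_{\rm E}=H_0+\lambda V_{\rm E}$. The parameter
$\lambda$ counts orders of perturbation theory, and its physical value is 1.

Now choose a unit vector $\bn$. Let $H_0(\theta)$ be obtained from $H_0$ by
multiplying the amplitude of each hop $\bx-\by$ by
$e^{i\theta\bn\cdot(\bx-\by)}$. This twists the boundary conditions along
$\bn$. We promote $\theta$ to an operator with conjugate momentum $Y$, and
define the ``dynamical twist'' (DT) Hamiltonian
\begin{equation}
H_{\rm DT}=H_0(\theta)+\lambda V_{\rm E}+\frac{2\pi\lambda}{\Omega}Y^2
+\frac{\Omega\eta^2}{8\pi\lambda}\theta^2-\frac\eta2 ,\qquad \eta=\frac1N .
\label{dt}
\end{equation}
The $Y^2$ term is the energy of a uniform electric field along $\bn$. The weak
spring proportional to $\eta^2$ makes the perturbation series well defined. In
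terms of an oscillator $a$, the last three terms equal $\eta a^\dagger a$, and
$\theta=(2\pi\lambda/\Omega\eta)^{1/2}(a+a^\dagger)$. The unperturbed ground
state is nondegenerate, and only integer powers of $\lambda$ occur in the
energy because of the symmetry $a\to-a$.

{\it All formulae for the crystal are to be read as identities between power
series in $\lambda$, and each error bound applies to every coefficient.} The
constants may depend on the order, the crystal and the compact set of cell
shapes. They do not depend on $L$ or $\bn$.

\section{Finite size formula and convergence rates}
\label{sec:formula}

Let $\Pi(\bk,i\omega)$ be the macroscopic polarizability of the infinite
crystal at imaginary frequency. It is the sum, per unit volume, of all
connected graphs with two external density legs of wave vectors $\pm\bk$ in
which no single $v_l$ line separates the legs. For small $k$,
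\begin{equation}
\epsilon_{\rm M}(\bk,i\omega)=1+\frac{4\pi\lambda}{k^2}\Pi(\bk,i\omega)
\end{equation}
is the macroscopic dielectric function, including all local field and vertex
corrections. We shall show that
\begin{equation}
U(\bk)\equiv\frac1{4\pi}\int_{-\infty}^{\infty}
\ln\epsilon_{\rm M}(\bk,i\omega)\,\dd\omega=U_0(\bk)+U_2(\bk)+o(k^2),
\label{U}
\end{equation}
where $U_d$ is even, homogeneous of degree $d$, and smooth for $\bk\neq0$.

For a function $g$ which is homogeneous of degree $d\ge0$ and smooth for
$\bk\ne0$, define the regularized lattice sum
\begin{equation}
Z_\Lambda[g]=\lim_{\sigma\to\infty}\Big(\sum_{\bk\in\Lambda^*\setminus0}
-\;\Omega\int\frac{\dd\bk}{(2\pi)^3}\Big)\,g(\bk)\,b(\bk/\sigma).
\label{Z}
\end{equation}
Doubling $\sigma$ adds a smooth function supported in a shell. By Poisson
summation this changes the expression by $O(L^{-d}(\sigma L)^{-\mu})$ for every
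$\mu$, and the same holds for its derivatives with respect to $A/L$. Hence the
limit exists, is approached at that rate, and equals $L^{-d}$ times a smooth
function of $A/L$. Poisson summation also gives
\begin{equation}
Z_\Lambda[1]=-1,\qquad Z_\Lambda[P]=0
\quad\mbox{for polynomials $P$ with $P(0)=0$}.
\label{Zpoly}
\end{equation}

{\it Finite size formula.} The energy per electron has a thermodynamic limit
$e_\infty$, and the ground state energies of the whole cell satisfy
\begin{align}
E_{\rm E}-Ne_\infty&=Z_\Lambda[U_0]+Z_\Lambda[U_2]+O(1/N),\label{mainE}\\
E_{\rm DT}-Ne_\infty&=Z_\Lambda[U_0]+U_0(\bn)+Z_\Lambda[U_2]+O(1/N).
\label{mainDT}
\end{align}

The terms containing $U_0$ are of order one and produce the $1/N$ error per
electron. The term containing $U_2$ produces an $N^{-5/3}$ error. In
section~\ref{sec:app} we deduce the following convergence rates.
\begin{enumerate}
\item[(i)] For a crystal with a cubic point group,
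$E_{\rm DT}/N-e_\infty=O(N^{-5/3})$ for every cell shape and every $\bn$.
\item[(ii)] For such a crystal, $E_{\rm DT}/N-e_\infty=O(N^{-2})$ in the cells
given by Eq.~(\ref{magic}). These cells depend only on the crystal lattice.
\item[(iii)] For a crystal of any symmetry, a positively weighted average of
$E_{\rm DT}/N$ over cells and over $\bn$ equals $e_\infty+O(N^{-2})$. The
weights again depend only on the crystal lattice.
\end{enumerate}

\section{Independent particle finite size effects}
\label{sec:ip}

We use the linked cluster expansion in imaginary time $\tau$. The interaction
$V_{\rm E}$ is represented by a Gaussian potential $\phi$, coupled through
$i\sum_x\phi_x\rho_x$. Its covariance is $\lambda\delta(\tau-\tau')$ times the
bracket in Eq.~(\ref{ewald}). The twist is also Gaussian, with covariance
\begin{equation}
D(\tau-\tau')=\frac{2\pi\lambda}{\Omega\eta}\,e^{-\eta|\tau-\tau'|}.
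\label{D}
\end{equation}
After the electrons are traced out, the energy at order $\lambda^\nu$ is a
finite sum of connected graphs with $\nu$ lines. The vertices are closed
fermion loops, and the number of legs of a loop is its total degree in $\phi$
and $\theta$. A line is ``short'' ($v_s$), ``long'' ($v_l$), or a twist line.
We call a line a bridge if its removal disconnects the graph.

The Bloch Hamiltonian is analytic and gapped, so the Green's function of the
infinite crystal obeys
\begin{equation}
|G_0(x,y;\tau)|\le Ce^{-\gamma(|\bx-\by|+|\tau|)}
\label{green}
\end{equation}
for some $\gamma>0$. That of the simulation cell is
$\sum_{\bR\in\Lambda}G_0(x,y+\bR;\tau)$. Following L\"uscher~\cite{luscher}, we
classify the terms of each fermion loop by their winding around the cell. The
terms with zero winding sum to the loop of the infinite crystal in
$\Lambda$-periodic external fields. The others contain a path whose length is
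of order $L$ or more, and their sum is exponentially small. The remaining sums
and time integrals in a given graph are bounded by a power of $L$, since
$1/\eta=N$.

We may therefore replace every loop by its infinite-crystal value, with an
exponentially small error. The same is true of the zeroth-order energy. All
power-law errors come from the lines.

\section{Coulomb finite size effects}
\label{sec:coul}

\subsection{Fermion loops couple to the electric field}

A loop with $m$ density legs is the connected time-ordered correlation function
$C_m=\langle\rho_{x_1}(\tau_1);\dots;\rho_{x_m}(\tau_m)\rangle$ of $H_0$. It is
continuous in the times because the densities commute. We claim that for
$m\ge2$
\begin{equation}
C_m=\sum_{x_0}K_m(x_0;x_1\tau_1,\dots,x_m\tau_m),\qquad
\sum_{x_j}K_m=0\quad(j=1,\dots,m),
\label{K}
\end{equation}
where $K_m$ is bounded, is invariant under crystal and time translations, and
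decays exponentially in all separations, including those from $x_0$.

To prove this, label the legs so that $\tau_1\ge\dots\ge\tau_m$, and write
$H_0=\sum_{x_0}h_{x_0}$ with $h_{x_0}=\sum_yt_{x_0y}c^\dagger_{x_0}c_y$.
Replace $\tau_1$ by $\tau_1+u$. The correlation function tends to zero as
$u\to\infty$, and its $u$ derivative is obtained by replacing $\rho_{x_1}$ by
$[H_0,\rho_{x_1}]$. The term with $H_0$ on the far left has no connected part,
because there $H_0$ acts on the ground state as a number. Integrating the other
term over $u$ gives the first part of Eq.~(\ref{K}), with
\begin{equation}
K_m=\int_0^\infty\!\dd u\,\big\langle\rho_{x_1}(\tau_1+u);h_{x_0}(\tau_1);
\rho_{x_2}(\tau_2);\dots;\rho_{x_m}(\tau_m)\big\rangle ,
\end{equation}
the operators being in the order shown. By Wick's theorem the integrand is a
sum of closed products of Green's functions, so the decay follows from
Eq.~(\ref{green}). The total charge commutes with every operator present and is
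sharp in the ground state, which gives the second part of Eq.~(\ref{K}). These
steps are exact on a large torus, and Eq.~(\ref{green}) allows us to pass to
the infinite crystal.

Equation~(\ref{K}) lets us replace the potential $\phi(\bx_j,\tau_j)$ on any
leg by $\phi(\bx_j,\tau_j)-\phi(\bx_0,\tau_j)$, and to do so on all legs at
once. For a plane wave,
\begin{equation}
e^{i\bk\cdot\bx_j}-e^{i\bk\cdot\bx_0}
=e^{i\bk\cdot\bx_0}\,\bk\cdot{\bf d}(\bk,\bx_j-\bx_0),\qquad
{\bf d}(\bk,\br)=i\br\int_0^1e^{is\bk\cdot\br}\,\dd s .
\label{d}
\end{equation}
Each end of a long line thus supplies a factor of $\bk$. The line becomes the
bounded tensor
\begin{equation}
\frac{4\pi\lambda}{\Omega}\,b(2\bk)\,\hat k_\alpha\hat k_\beta\,
\delta(\tau-\tau'),\qquad\hat\bk=\bk/k,
\label{line}
\end{equation}
contracted with vertices which are smooth in all momenta.

\subsection{The twist supplies the $\bk=0$ term}

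On the infinite lattice, hopping phases of the form
$\xi(\bx,\tau)-\xi(\by,\tau)$ with bounded $\xi$ can be removed by a gauge
transformation, which adds $\dot\xi$ to $\phi$. In a loop with $m\ge2$ legs,
represent the $j$th twist leg, with smooth time profile $\theta_j$, by
\begin{equation}
\xi_j=\theta_j(\tau)\,\frac{e^{i\kappa_j\bn\cdot\bx}}{i\kappa_j},
\qquad\kappa_j\ne0 .
\end{equation}
If there is a density leg we shift its momentum to compensate, and otherwise we
take $\sum_j\kappa_j=0$. Now let all $\kappa_j\to0$. Before the gauge
transformation the phases tend to $\theta_j\bn\cdot(\bx-\by)$, as in
$H_0(\theta)$. After it, Eq.~(\ref{d}) shows that the leg factor tends to
$\dot\theta_j\,\bn\cdot(\bx_j-\bx_0)$. The limits may be taken inside the sums
because of the exponential decay.

A twist leg is therefore the limit of a long leg as $\bk\to0$ along $\bn$, with
$\dot\theta$ as the electric field. Its covariance is $-\ddot D$, so by
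Eq.~(\ref{D}) the twist line becomes
\begin{equation}
\frac{4\pi\lambda}{\Omega}\,n_\alpha n_\beta
\Big[\delta(\tau-\tau')-\frac\eta2e^{-\eta|\tau-\tau'|}\Big].
\label{twistline}
\end{equation}
The differentiation is justified by first smoothing $D$. The kernels which
multiply $\dot\theta$ are uniform limits of continuous functions of the times,
so the smoothing can then be removed.

Long and twist bridges give no contribution. A bridge carries zero crystal
momentum and zero frequency. Equation~(\ref{ewald}) has no long line at zero
momentum, and Eq.~(\ref{twistline}) has zero time integral. The one case not
covered by Eq.~(\ref{twistline}) is a twist line ending on a one-leg loop. That
loop is the ground state current, which vanishes because $t_{xy}$ is real. From
now on no long or twist line is a bridge, so all such lines end on loops with
$m\ge2$.

The second term in Eq.~(\ref{twistline}) is negligible. Consider a graph in
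which it appears on some line, and bound it there by $\eta/2$. The graph stays
connected without this line. After the delta functions have been integrated,
the other time integrals can be done along a spanning tree. They are bounded
uniformly in $\eta$, because the loops decay exponentially and
$(\eta/2)e^{-\eta|\tau|}$ has unit integral. The momentum of the chosen line
can be taken as one of the independent momenta. It is fixed at zero, which
costs a factor $1/M$, and the rest of the summand is bounded. The contribution
per primitive cell is therefore $O(\eta/M)=O(L^{-6})$.

Comparing Eqs.~(\ref{line}) and (\ref{twistline}), we conclude that, to this
accuracy, {\it the graphs of $H_{\rm DT}$ are those of $H_{\rm E}$ with the
term $\bk=0$ restored on every long line, and with $\hat\bk=\bn$ in that term.}

\subsection{Error of the momentum sums}
\label{sec:quad}

Two long lines of a graph belong to the same ``chain'' if removing both
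disconnects the graph. The lines of a chain $c$ carry the same momentum $\bq_c$
up to sign. If two lines belong to different chains, there is a spanning tree
which avoids both. Hence any two chain momenta can be used as two of the $\ell$
independent crystal momenta $p=({\bf p}_1,\dots,{\bf p}_\ell)$ of the graph.

After the time integrations, the contribution of a graph per primitive cell is
a finite sum, over Cartesian indices, of terms
\begin{equation}
S_\Lambda=\frac1{M^{\ell}}\sum_p\Phi(p)\prod_c\tilde F_c(\bq_c).
\label{S}
\end{equation}
Each ${\bf p}_i$ runs over the $M$ points of $\Lambda^*$ in the Brillouin zone.
The function $\Phi$ contains the loops, the short lines and the cutoffs
$b(2\bq_c)$. It is smooth, periodic and independent of $\Lambda$, and it
vanishes unless all $q_c\le k_0$. For $\bq\ne0$ the factor $\tilde F_c(\bq)$
equals an even monomial $F_c$ in the components of $\hat\bq$. At the origin
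$\tilde F_c(0)=0$ for $H_{\rm E}$, while $\tilde F_c(0)=F_c(\bn)$ for
$H_{\rm DT}$. For later use we allow $\tilde F_c$ to be any bounded even
function which equals $F_c$ outside a ball of radius $O(1/L)$.

Let $S_\infty$ be the corresponding Brillouin zone integral. Let $G_c(\bq)$ be
the average of $\Phi\prod_{c'\ne c}F_{c'}$ over the other continuous momenta at
fixed $\bq_c=\bq$. For a polynomial $T$ put
\begin{equation}
\tilde Z_c[T]=Z_\Lambda[F_cT]+\tilde F_c(0)T(0)
+\sum_{\bq\in\Lambda^*\setminus0}(\tilde F_c-F_c)(\bq)\,T(\bq).
\end{equation}
This is $O(L^{-d})$ on a monomial of degree $d$, and it vanishes for odd $d$.

{\it Quadrature estimate.} Each $G_c$ is twice continuously differentiable. If
$TG_c$ denotes its Taylor polynomial of second order at $\bq=0$, then
\begin{equation}
S_\Lambda-S_\infty=\frac1M\sum_c\tilde Z_c[TG_c]+O(L^{-6}).
\label{quad}
\end{equation}

We first treat one variable, in the manner of the theory of corrected
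trapezoidal rules~\cite{lyness}. Put $b_j(\bq)=b(2^j\bq)$. Choose $J$ so that
$2^J$ is of order $L$ and $b_J=1$ wherever $\tilde F_c\ne F_c$. Let $j\le J$,
and let $f$ be smooth, supported in the support of $b_j$, with
$|\partial^\alpha f|\le C_\alpha2^{j|\alpha|}$. Then
\begin{equation}
\sum_{\bq}\tilde F_cf-\Omega\int\frac{\dd\bq}{(2\pi)^3}F_cf
=\tilde Z_c[Tf]+O\big((2^j/L)^4\big).
\label{one}
\end{equation}
To see this, write $f$ as $b_j$ times its Taylor polynomial of third order,
plus a remainder. The odd terms cancel under $\bq\to-\bq$. The even terms give
$\tilde Z_c[Tf]$ to the stated accuracy, by the rate of convergence of
Eq.~(\ref{Z}). The derivatives of the remainder are bounded by
$C2^{4j}q^{4-|\alpha|}$. The region $q\lesssim1/L$ therefore contributes
$O((2^j/L)^4)$. By Poisson summation a smooth shell at $q\sim2^i/L$ contributes
$O((2^j/L)^42^{-i})$, and summing over $i\ge0$ proves Eq.~(\ref{one}).

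If the graph has no chain, the summand in Eq.~(\ref{S}) is smooth and the error
is smaller than any power of $1/L$. If it has one chain, the sums over the
other momenta are of this smooth kind, and Eq.~(\ref{one}) with $j=0$ proves
Eq.~(\ref{quad}).

Suppose that there are at least two chains. Put $\beta_j=b_j-b_{j+1}$ for
$0\le j\le J$, with the convention $b_{J+1}=0$. On the support of $\Phi$ we may
insert $1=\sum_{j_c}\beta_{j_c}(\bq_c)$ for every chain. Number the chains and
order the pairs $(j_c,c)$ lexicographically. Let $c$ be the chain with the
largest pair, and let $(j,c')$ be the second largest pair. Summing over all the
other indices gives
\begin{equation}
1=\sum_{c\ne c'}\sum_{j=0}^J b_{j_*}(\bq_c)\,\psi_{cc'j}(p),\qquad
\psi_{cc'j}=\beta_j(\bq_{c'})\prod_{c''\ne c,c'}\big[1-b_{j_*}(\bq_{c''})\big].
\label{part}
\end{equation}
Each $j_*$ is $j$ or $j+1$, according to the position of that chain relative to
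$c'$ in the numbering.

In the terms with $j=J$, two independent momenta are confined to balls of
radius $O(1/L)$ and the summand is bounded. Both the sum and the integral are
then $O(L^{-6})$.

For $j<J$ the function $\Psi_j=\Phi\,\psi_{cc'j}\prod_{c''\ne c}F_{c''}$ is
smooth. Indeed $\psi_{cc'j}$ vanishes near the singularities of these factors
and wherever they differ from $\tilde F_{c''}$. Moreover
$|\partial^\alpha\Psi_j|\le C_\alpha2^{j|\alpha|}$, and $\Psi_j$ vanishes
unless $q_{c'}\lesssim2^{-j}$. Its average $G_{cc'j}(\bq_c)$ over the other
continuous momenta therefore satisfies
\begin{equation}
|\partial^\alpha G_{cc'j}|\le C_\alpha\,2^{(|\alpha|-3)j}.
\label{Gj}
\end{equation}
By Poisson summation, the discrete average over those momenta differs from
$G_{cc'j}$ by $O(2^{-3j}(2^j/L)^\mu)$ for every $\mu$. The factor
$b_{j_*}(\bq_c)$ selects a fraction $O(2^{-3j})$ of the values of $\bq_c$.
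Taking $\mu=7$, the total error made by using $G_{cc'j}$ is at most
\begin{equation}
C\sum_{j<J}2^{-6j}(2^j/L)^7=O(L^{-6}).
\end{equation}
For the remaining sum over $\bq_c$ we apply Eq.~(\ref{one}) to
$f=2^{3j}b_{j_*}G_{cc'j}$. The difference between sum and integral is
\begin{equation}
M^{-1}\big\{\tilde Z_c[TG_{cc'j}]+O(2^jL^{-4})\big\},
\end{equation}
and these remainders also add up to $O(L^{-6})$.

Finally, continue the definition of $\psi_{cc'j}$ to all $j\ge0$ without the
cutoff at $J$. Then $\sum_{c',j}\psi_{cc'j}=1$ almost everywhere on the support
of $\Phi$, so $G_c=\sum_{c',j}G_{cc'j}$. By Eq.~(\ref{Gj}) this series
converges together with its first two derivatives. Its tail $j\ge J$ changes a
Taylor coefficient of degree $d\le2$ by $O(L^{d-3})$, and hence changes
$M^{-1}\tilde Z_c$ by $O(L^{-6})$. This proves Eq.~(\ref{quad}).

\subsection{Summation of the chains}

Equation~(\ref{quad}) shows that the thermodynamic limit exists and is the same
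for both Hamiltonians. It remains to sum $F_cG_c$ over all graphs and chains.

Mark one long line of an infinite-crystal graph, fix its momentum at a small
value $\bq$, and cut it. The sum of all marked graphs is $2\pi\lambda/q^2$
times the connected equal-time density correlation function. Each cut graph
decomposes uniquely into $r\ge1$ insertions of $\Pi$ joined by $r-1$ long
lines, and these are exactly the other lines of the marked chain. The sum of
marked graphs is thus
\begin{equation}
\frac12\int\frac{\dd\omega}{2\pi}\sum_{r\ge1}(-1)^{r-1}
\Big[\frac{4\pi\lambda\Pi(\bq,i\omega)}{q^2}\Big]^r .
\label{marked}
\end{equation}
Here the frequency integral stands for an $r$-fold convolution of bounded,
exponentially decaying functions of time, evaluated at $\tau=0$. A chain of $r$
long lines is counted $r$ times in Eq.~(\ref{marked}). Dividing the $r$th term
by $r$ produces a logarithm, so that, after symmetrizing in $\pm\bq$,
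\begin{equation}
\sum_{\rm graphs}\sum_cF_c(\bq)\,G_c(\bq)=U(\bq).
\label{sumchains}
\end{equation}

By Eq.~(\ref{d}), $\Pi=q_\alpha q_\beta\Pi_{\alpha\beta}(\bq)$. Joining the two
legs of a graph of $\Pi$ creates a chain with a single line. The argument
leading to Eq.~(\ref{Gj}), with the time difference of the legs left
unintegrated, then shows that $\Pi_{\alpha\beta}$ is twice continuously
differentiable in $\bq$. Exchange of the legs gives
$\Pi(\bq,\tau)=\Pi(-\bq,-\tau)$. Since $H_0$ is real, the correlation functions
$C_m$ are unchanged when all times are reversed. Hence $\Pi$ is even in $\bq$
and in $\omega$ separately, and
\begin{equation}
\epsilon_{\rm M}(\bq,i\omega)=\hat\bq\cdot\epsilon(i\omega)\cdot\hat\bq
+\frac{P_4(\bq,i\omega)}{q^2}+o(q^2),
\label{eps}
\end{equation}
where $\epsilon$ is the dielectric tensor and $P_4$ is a homogeneous quartic
polynomial. This gives Eq.~(\ref{U}), with
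\begin{equation}
U_0=\frac1{2\pi}\int_0^\infty\ln(\hat\bq\cdot\epsilon\cdot\hat\bq)\,\dd\omega,
\qquad
U_2=\frac1{2\pi}\int_0^\infty\frac{P_4}{\bq\cdot\epsilon\cdot\bq}\,\dd\omega .
\end{equation}

Comparing homogeneous terms in Eq.~(\ref{sumchains}), the even part of
$\sum F_c\,TG_c$ is $U_0+U_2$, and $\sum F_c(\bn)G_c(0)=U_0(\bn)$. Summing
Eq.~(\ref{quad}) over graphs and multiplying by $M$ now proves
Eqs.~(\ref{mainE}) and (\ref{mainDT}).

\section{Applications and tests of the DT Hamiltonian}
\label{sec:app}

\subsection{Application to cubic crystals}

Suppose that $t_{xy}$, $z_x$ and $v_0$ are invariant under a space group whose
point group is cubic. Then $\epsilon(i\omega)$ is a scalar, and $U_0$ is the
constant
\begin{equation}
\Delta=\frac1{2\pi}\int_0^\infty\ln\epsilon(i\omega)\,\dd\omega .
\end{equation}
By Eq.~(\ref{Zpoly}), $Z_\Lambda[U_0]=-\Delta$ for every cell shape. The twist
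adds $U_0(\bn)=\Delta$, and the two terms cancel. This proves (i). The value of
$\Delta$ never has to be computed.

The quartic invariants of each cubic point group are spanned by $k^4$ and
$\sum_\alpha k_\alpha^4$, with components along the crystal axes. Therefore
$U_2=B_0k^2+B\sum_\alpha k_\alpha^4/k^2$. The first term drops out by
Eq.~(\ref{Zpoly}), leaving
\begin{equation}
E_{\rm DT}-Ne_\infty=B\,Z_\Lambda\Big[\sum_\alpha k_\alpha^4/k^2\Big]+O(1/N).
\label{cubic}
\end{equation}
The material enters only through $B$. The geometrical factor can be made to
vanish, much as special box shapes are used to cancel a hydrodynamic lattice
sum in molecular dynamics~\cite{busch}.

Take a simple cubic cell of side $L$ with orthonormal axes ${\bf u}_1$,
${\bf u}_2$, ${\bf u}_3$, for the moment without requiring it to fit the
crystal. The tensor $Z_\Lambda[k_\alpha k_\beta k_\gamma k_\delta/k^2]$ is
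symmetric, has the symmetry of the cell, and is traceless by
Eq.~(\ref{Zpoly}). It therefore has the form
\begin{equation}
\frac{\zeta}{L^2}\Big[\sum_mu_{m\alpha}u_{m\beta}u_{m\gamma}u_{m\delta}
-\tfrac15(\delta_{\alpha\beta}\delta_{\gamma\delta}
+\delta_{\alpha\gamma}\delta_{\beta\delta}
+\delta_{\alpha\delta}\delta_{\beta\gamma})\Big],
\end{equation}
with a numerical constant $\zeta$. The lattice sum in Eq.~(\ref{cubic}) is then
$\zeta L^{-2}(\sum_{m,\alpha}u_{m\alpha}^4-9/5)$.

Let $s_1,s_2,s_3\approx0.867,\,0.413,\,-0.280$ be the roots of
$s^3-s^2+1/10=0$. Their sum is 1, the sum of their pairwise products is 0, and
their product is $-1/10$. The cyclic permutations of $(s_1,s_2,s_3)$ are
therefore orthonormal, and for these axes
\begin{equation}
\sum_{m,\alpha}u_{m\alpha}^4=3(1+4s_1s_2s_3)=\frac95 .
\end{equation}
We choose as cell vectors the crystal lattice vectors nearest to
\begin{equation}
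L(s_1,s_2,s_3),\qquad L(s_3,s_1,s_2),\qquad L(s_2,s_3,s_1).
\label{magic}
\end{equation}
The rounding changes $A/L$ by $O(1/L)$. Since $L^2Z_\Lambda$ is a smooth
function of $A/L$, the lattice sum in Eq.~(\ref{cubic}) is $O(L^{-3})$. This
proves (ii).

\subsection{Application to crystals of lower symmetry}

When the dielectric tensor is anisotropic, $U_0$ depends on direction and the
cancellation in a single cell is generally incomplete. We restore it by
averaging, in the spirit of twist averaging~\cite{lin}. Let $W\ge0$ be a
nonzero smooth function with compact support in the invertible $3\times3$
matrices, such that $W({\cal R}X)=W(X)$ for every rotation ${\cal R}$. Define
\begin{equation}
\bar e_L=\frac{\sum_AW(A/L)\,\langle E_{\rm DT}(A,\bn)/N\rangle_\bn}
{\sum_AW(A/L)} .
\label{avg}
\end{equation}
The sums run over all triples of crystal lattice vectors, and $\bn$ is averaged
over the unit sphere. The support of $W$ may be chosen so that all the cells
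have nearly the same size and shape.

Insert Eq.~(\ref{mainDT}), whose remainder is uniform. Each explicit term is a
power of $L$ times a smooth function of $A/L$. By Poisson summation the sums
over $A$ may be replaced by integrals, with errors smaller than any power of
$1/L$. The integration measure, the weight and $N$ are invariant under
$A\to{\cal R}A$, and $Z_{{\cal R}\Lambda}[g]=Z_\Lambda[g\circ{\cal R}]$. We may
therefore replace $U_0$ and $U_2$ by their spherical averages, which are a
constant $\bar U_0$ and a multiple of $k^2$. By Eq.~(\ref{Zpoly}) the three
terms of Eq.~(\ref{mainDT}) become $-\bar U_0+\bar U_0+0$. Thus
$\bar e_L-e_\infty=O(L^{-6})$, which proves (iii).

The number of cells need not grow with $L$. Through order $\lambda^\nu$, the
functions $U_0$ and $U_2/k^2$ are even polynomials in $\hat\bk$, of degrees at
most $2\nu$ and $2\nu+2$. The pairs $(U_0,U_2)$ thus lie in a space of
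dimension $4\nu^2+10\nu+7$, on which each $(A,\bn)$ defines a linear error
functional. By Carath\'eodory's theorem the average of these functionals is a
convex combination of at most $4\nu^2+10\nu+8$ of them. That many calculations,
with material-independent weights, give the rate $N^{-2}$ through order
$\lambda^\nu$. If Eq.~(\ref{avg}) is instead sampled at random, the scatter
between cells adds a statistical error.

\subsection{Comparison with the MPC and other pair interactions}

In current practice the MPC energy is evaluated with configurations generated
by the Ewald Hamiltonian. According to Ref.~\cite{drummond}, in a cubic system
this is equivalent at leading order to adding
$(N/2\Omega)\lim_{k\to0}4\pi S(\bk)/k^2$ to the energy, where $S$ is the
structure factor. This quantity is the limit of Eq.~(\ref{marked}), namely
$(2\pi)^{-1}\int_0^\infty(1-1/\epsilon)\,\dd\omega$. Combining that equivalence
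with Eq.~(\ref{mainE}) gives
\begin{equation}
E_{\rm MPC}-Ne_\infty\simeq-\frac1{2\pi}\int_0^\infty
\Big(\ln\epsilon-1+\frac1\epsilon\Big)\dd\omega .
\end{equation}
The integrand is positive for $\epsilon>1$. The MPC interaction removes the
$1/N$ error at first order in $\lambda$, but not at second order.

One might instead multiply a few Fourier components of Eq.~(\ref{ewald}) by
real weights $w_\bk=w_{-\bk}$, as in the infrared improvement of lattice
electrodynamics~\cite{davoudi}. Suppose that finitely many weights differ from
1, and that they and their integer indices in $\Lambda^*$ are independent of
$L$ and $\lambda$. {\it For a cubic crystal with nonzero polarizability, no
such choice cancels the $1/N$ error through order $\lambda^4$.}

A chain of $r$ lines now has $\tilde F_c=w_\bq^rF_c$, which is allowed in
Eq.~(\ref{quad}). The order-one error in the energy of the cell is therefore
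\begin{equation}
\sum_{r\ge1}\frac{(-1)^{r-1}}{2\pi r}\,(m_r-1)\int_0^\infty(\epsilon-1)^r\,
\dd\omega,\qquad m_r=\sum_{\bk\ne0}(w_\bk^r-1).
\end{equation}
The $r$th integral starts at order $\lambda^r$ with a positive coefficient.
Cancellation through fourth order thus requires $m_1=m_2=m_3=m_4=1$. But then
\begin{equation}
\sum_\bk w_\bk^2(w_\bk-1)^2=m_4-2m_3+m_2=0 .
\end{equation}
Every weight is 0 or 1, so $m_1\le0$, which is a contradiction.

The cancellation in every power of $\epsilon-1$ requires one more mode of full
strength. The twist provides this because $n_\alpha n_\beta$, like
$\hat k_\alpha\hat k_\beta$, is a projector of rank one.

\subsection{The electron gas and the use of Monte Carlo methods}

The electron gas lies outside our assumptions, but it provides an exact test at
any density. For $\lambda=1$ and $\eta=0$ the continuum form of Eq.~(\ref{dt})
is
\begin{equation}
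H_{\rm DT}=H_{\rm E}-\theta\,\bn\cdot{\bf K}+\frac N2\theta^2
+\frac{2\pi}\Omega Y^2 ,
\end{equation}
where ${\bf K}$ is the conserved total momentum. For ${\bf K}=0$ the twist is
an independent oscillator at the plasma frequency
$\omega_p=(4\pi N/\Omega)^{1/2}$, and it raises the energy by exactly
$\omega_p/2$. This is the sum of the potential and kinetic corrections of
Ref.~\cite{chiesa}. It also equals $\Delta$ for
$\epsilon=1+\omega_p^2/\omega^2$.

For a general continuum system, the representation in which $Y$ is diagonal
gives
\begin{equation}
H_{\rm DT}=-\frac12\sum_i(\nabla_i+\bn\,\partial_Y)^2
-\frac{\Omega\eta^2}{8\pi}\partial_Y^2+V+\frac{2\pi}\Omega Y^2-\frac\eta2 ,
\end{equation}
where $V$ is the usual potential energy with Ewald interactions. This is a real
diffusion operator with a local potential. A walker would carry one extra
number $Y$, which changes by $\bn\cdot\delta\br_i$ whenever an electron moves
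and also diffuses weakly on its own. No complex phases are introduced.

\section{Conclusions}
\label{sec:conc}

The $1/N$ error of the Ewald energy is reduced by the MPC interaction, but it
is not removed. In a cubic insulator one dynamical twist variable removes it
entirely, including its kinetic part, without a fit, a model structure factor
or a dielectric function. A suitably rotated cell also removes the $N^{-5/3}$
term, so that a single calculation converges as $O(N^{-2})$. Averaging over
cells gives the same rate for any symmetry.

These results hold for every coefficient of the perturbation series of a
lattice band insulator. We have not proved that the series converges, and the
constants in our bounds depend on the order. Metals, excitation energies and
the continuum limit are not covered by the proof. We have performed no
simulations, so the size of the improvement in small cells, and the fixed-node
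error of trial functions which depend on $Y$, remain to be determined.

\end{document}
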